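\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Amat}{\mathbf{A}}
\newcommand{\Bmat}{\mathbf{B}}
\newcommand{\Cmat}{\mathbf{C}}
\newcommand{\Dmat}{\mathbf{D}}
\newcommand{\Mmat}{\mathbf{M}}
\newcommand{\Pmat}{\mathbf{P}}
\newcommand{\Smat}{\mathbf{S}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\ssigma}{\boldsymbol{\sigma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ahat}{\widehat{a}}
\newcommand{\hmin}{\underline{h}}
\newcommand{\norm}[2]{\|#1\|_{#2}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
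\DeclareMathOperator{\spec}{spec}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Uniform preconditioner for mortar BEM]
{A uniform multilevel preconditioner for the\\ mortar boundary element method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a block-diagonal preconditioner for the saddle point systems of the mortar
boundary element method and prove that the resulting condition numbers are bounded
independently of the meshes. This removes all logarithms from the bound
$O(|\log\hmin|^4)$ of F\"uhrer and Heuer, where $\hmin$ is the smallest element diameter.
The primal block is a multilevel diagonal scaling whose generating functions are corrected
so that their jumps have mean value zero. The multiplier block is a diagonal mass matrix.
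One application has linear cost. The subdomain meshes only have to be shape-regular. They need
not be quasi-uniform, come from a refinement hierarchy, or have comparable sizes across interfaces.
We also determine the exact growth of the condition numbers for the three wirebasket
preconditioners of F\"uhrer and Heuer. Their logarithmic exponents $5,4,4$ improve to
$3,3,2$, and to $1,2,1$ for a single subdomain. Examples show that all six exponents are attained.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Hypersingular integral equations can be discretized with discontinuous functions if their
bilinear form is written in terms of the single layer operator and a piecewise surface curl.
Gatica, Healey and Heuer \cite{GHH} used this to impose the boundary condition on an open
surface weakly. Crouzeix--Raviart elements \cite{HSa}, the mortar boundary element method
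(BEM) of Healey and Heuer \cite{HH}, and a Nitsche coupling \cite{CH} followed.
This paper concerns the iterative solution of the mortar scheme, in which independent
subdomain meshes are coupled by a Lagrangian multiplier.

The closest earlier work is by F\"uhrer and Heuer \cite{FH}. They separate the unknowns on the
subdomain boundaries (the wirebasket) from the interior ones and consider three weightings of
the resulting blocks, called \emph{Cases 1, 2, 3}. For meshes that are quasi-uniform on
each subdomain and optimal preconditioners for the blocks, their main result
\cite[Theorem~9]{FH} bounds the condition number by $O(|\log\hmin|^5)$ in Case~1 and by
$O(|\log\hmin|^4)$ in Cases~2 and~3. Their experiments show slower growth, and they suggest
that the estimates may not be sharp. We know of no later improvement.

Much more is available for related discretizations. For the conforming BEM, bounded condition
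numbers are obtained by multilevel methods \cite{AM,FFPS} and by operator preconditioning,
see, e.g., \cite{SvV}. Non-overlapping substructuring gives poly-logarithmic bounds
\cite{HSt,ACH}. For mortar finite elements there are multigrid methods with mesh-independent
convergence \cite{BDW,Wo}. These results do not cover the mortar BEM. Its analysis has been
based on the broken $H^{1/2}$-norm, and in this norm the known continuity bounds for both
bilinear forms contain logarithms \cite{HH}.

We work with the energy norm of the discrete scheme instead. Our main result,
Theorem~\ref{thm:cond}, provides a preconditioner of linear cost with condition number
$O(1)$ on arbitrary shape-regular subdomain meshes. It rests on two observations.
First, if the jumps of a function have mean value zero on every edge of the skeleton, then its
piecewise gradient has integral zero. Local functions of this kind can be summed over all scales
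without logarithmic loss in the energy norm. We therefore subtract the jump means from each member
of a multilevel system, and we add functions that pass these means from one scale
to the next coarser one. Second, the means that accumulate in this process agree, up to
controlled terms, with the action of the piecewise gradient on explicit vector fields.
They are therefore bounded by the energy. The same argument shows that the energy
controls the $L^2$-norm of the jumps, although $H^{1/2}$ has no trace operator.
Together with a stable lifting, this identifies the mass matrix as a uniform preconditioner for
the Schur complement.

Several ingredients are borrowed. The underlying multilevel system is of the type introduced by
Bramble, Pasciak and Xu \cite{BPX}, see also \cite{Os}. Auxiliary Cartesian grids
for unstructured meshes were used by Xu \cite{Xu} and by Grasedyck, Wang and Xu
\cite{GWX}. Creating vanishing moments by local corrections is the idea of the lifting scheme
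\cite{Sw}, and our summation lemmas are almost-diagonality estimates in the spirit of \cite{FJ}.
The lifting of multipliers combines unbalanced Haar functions \cite{GS} with a
level-by-level extension as in \cite{HLMN}.

Our estimates also settle the growth rates of the wirebasket preconditioners
(Theorem~\ref{thm:wb} and Proposition~\ref{prop:sharp}). The exponents of $|\log\hmin|$ in the
condition number bounds are as follows.
\begin{center}
\smallskip
\begin{tabular}{|l|c|c|c|}
\hline
 & Case 1 & Case 2 & Case 3\\
\hline\hline
bound from \cite{FH} & 5 & 4 & 4\\ \hline
sharp bound, general decompositions & 3 & 3 & 2\\ \hline
sharp bound, one subdomain & 1 & 2 & 1\\ \hline
\end{tabular}
\smallskip
\end{center}
No weighting of the wirebasket blocks gives an exponent below $2$ in general, so that a
different splitting is needed for a uniform bound. As in \cite{HH,FH}, the surface is flat and
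its decomposition is fixed. We do not claim robustness in the number of subdomains.

The paper is organized in three further sections. Section~\ref{sec:mortar} describes the
discretization. In Section~\ref{sec:precond} we define the preconditioner and state the results,
with the technical proofs collected in Section~\ref{sec:proofs}. Section~\ref{sec:examples}
contains the lower bounds and a comparison with the computations published in \cite{FH}.

\subsubsection*{Notation}
We write $A\lesssim B$ or $B\gtrsim A$ if $A\le CB$, and $A\simeq B$ if $A\lesssim B\lesssim A$.
Generic constants $C$, including those in $O(\cdot)$, depend only on the subdomain
decomposition, the shape regularity of the meshes, the constant in Assumption~\ref{ass:mesh},
and the parameter $\alpha$ in \eqref{eq:a}. An interval $J$ has length $|J|$, indicator
function $\one_J$, and set of endpoints $\partial J$. We put $x_+:=\max\{x,0\}$.

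%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mortar boundary elements}\label{sec:mortar}

The setting is that of \cite{FH}, except that we do not assume quasi-uniformity.

\subsection{Model problem and Sobolev spaces}
Let $\Gamma\subset\R^2$ be a bounded Lipschitz polygon, viewed as a flat screen in $\R^3$.
For open $S\subseteq\R^2$ and $0<s<1$ we use
\[
  |u|_{H^s(S)}^2:=\int_S\int_S\frac{|u(x)-u(y)|^2}{|x-y|^{2+2s}}\,dx\,dy,\qquad
  \norm{u}{H^s(S)}^2:=\norm{u}{L^2(S)}^2+|u|_{H^s(S)}^2 .
\]
We abbreviate $|u|_s:=|u|_{H^s(\R^2)}$. In terms of the Fourier transform,
$|u|_s^2=c_s\int|\xi|^{2s}|\mathcal{F}u|^2\,d\xi$.
The space $\widetilde H^{1/2}(\Gamma)$ consists of the functions whose extension by zero lies in
$H^{1/2}(\R^2)$, and $\dual\cdot\cdot$ is the $L^2(\R^2)$ product or its extension by duality.
For $f\in L^2(\Gamma)$, the model problem is to find $u\in\widetilde H^{1/2}(\Gamma)$ with
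\[
  Wu(x):=-\frac{\partial}{\partial\nn_x}\int_\Gamma u(y)\frac{\partial}{\partial\nn_y}
  \frac1{|x-y|}\,dy=f(x)\quad\text{on }\Gamma,\qquad \nn=(0,0,1)^T.
\]

\subsection{Subdomains and meshes}
Let $\TT=\{\Gamma_1,\dots,\Gamma_N\}$ be a partition of $\Gamma$ into connected Lipschitz polygons,
with skeleton $\gamma:=\bigcup_i\partial\Gamma_i$. We write $v_i:=v|_{\Gamma_i}$ and give
$H^{1/2}(\TT):=\prod_iH^{1/2}(\Gamma_i)$ the product norm.

\begin{assumption}\label{ass:edges}
Up to finitely many points, $\gamma$ is the disjoint union of open segments
$\gamma_1,\dots,\gamma_L$. Each $\gamma_\ell$ is a full edge of a subdomain
$\Gamma_{\ell_{\rm lag}}$, and it lies either in $\partial\Gamma$ or in the boundary of a second
subdomain $\Gamma_{\ell_{\rm mor}}$.
\end{assumption}

We call these one or two subdomains \emph{adjacent} to $\gamma_\ell$. The exterior unit normal of
$\Gamma_{\ell_{\rm lag}}$ along $\gamma_\ell$ is $\nn_\ell\in\R^2$.

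Each $\Gamma_i$ carries a mesh $\TT_i$ without hanging nodes. Its elements $T$ are closed shape-regular
triangles or convex quadrilaterals of diameter $h_T\le1$. Let $\KK_i$ be the set of nodes,
$\eta_z$ ($z\in\KK_i$) the continuous piecewise (bi)linear nodal functions, and $X_{h,i}$ their
span. Nodes of different meshes are regarded as different, and all functions are extended by zero.
We set
\[
  X_h:=\prod_{i=1}^NX_{h,i},\quad K:=\dim X_h,\quad h_z:=\diam(\supp\eta_z),\quad
  \hmin:=\min_Th_T,
\]
and $h(x):=h_T$ for $x$ in the interior of $T$. Nodal interpolation $\Pi_i$ onto $X_{h,i}$ does not increase the
maximum norm and satisfies
\begin{equation}\label{eq:interp}
  \norm{\nabla\Pi_iu}{L^\infty(T)}+h_T^{-1}\norm{u-\Pi_iu}{L^\infty(T)}
  \lesssim\norm{\nabla u}{L^\infty(T)}\qquad(T\in\TT_i).
\end{equation}

\begin{assumption}\label{ass:mesh}
Each $\gamma_\ell$ carries a partition $\tau_\ell$ into intervals. Every $E\in\tau_\ell$ is the
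union of at least two and at most $C$ element edges of $\TT_{\ell_{\rm lag}}$.
\end{assumption}

The multiplier space $Y_h\subset L^2(\gamma)$ consists of the functions that are constant on
each $E\in\tau_\ell$, $\ell=1,\dots,L$.

We will need two consequences of shape regularity. The first is
\begin{equation}\label{eq:grading}
  h_T\lesssim h_{T'}+\dist(T,T')\qquad(T,T'\in\TT_i).
\end{equation}
Indeed, touching elements have comparable diameters. If $T$ and $T'$ do not touch, then the sum
of the nodal functions of $T$ equals $1$ on $T$ and $0$ on $T'$, and its Lipschitz constant on
$\Gamma_i$ is $O(h_T^{-1})$.

For the second, let an interval $J$ be divided into at least two pieces, with neighboring pieces of comparable
length. The interior division point closest to the midpoint of $J$ splits $J$ into
parts $J',J''$ with
\begin{equation}\label{eq:split}
  |J'|\simeq|J''|\simeq|J|.
\end{equation}
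To see this, let $J'$ be the shorter part. The piece of $J''$ next to $J'$ has length at least
$|J|-2|J'|$, and it is comparable to a piece of $J'$.

\subsection{Mortar BEM}
For $v\in X_h$, let $\nabla_Hv$ be the subdomain-wise gradient, extended by zero to $\R^2$.
On $\gamma_\ell$ the jump is $[v]:=v_{\ell_{\rm lag}}-v_{\ell_{\rm mor}}$, where the second term is
omitted if $\gamma_\ell\subset\partial\Gamma$. Define
\[
  \ahat(u,v):=\int_\Gamma\int_\Gamma\frac{\nabla_Hu(y)\cdot\nabla_Hv(x)}{|x-y|}\,dy\,dx,\qquad
  b(v,\psi):=\int_\gamma[v]\psi\,ds,\qquad m_\ell(v):=\int_{\gamma_\ell}[v]\,ds.
\]
The surface curl is a rotated gradient, so $\ahat$ is the form used in \cite{HH,FH}.
Following \cite{FH}, we fix $\alpha\ne0$ and put
\begin{equation}\label{eq:a}
  a(u,v):=\ahat(u,v)+\alpha^2\sum_{\ell=1}^Lm_\ell(u)m_\ell(v),\qquad\norm va:=a(v,v)^{1/2}.
\end{equation}
The mortar approximation $(u_h,\chi_h)\in X_h\times Y_h$ solves
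\begin{equation}\label{eq:mortar}
  a(u_h,v)+b(v,\chi_h)=\dual fv,\qquad b(u_h,\psi)=0\qquad\text{for all }(v,\psi)\in X_h\times Y_h.
\end{equation}
The term added in \eqref{eq:a} vanishes on
$V_h:=\{v\in X_h:\ b(v,\psi)=0\text{ for all }\psi\in Y_h\}$ and does not change the solution.

In two dimensions, the Fourier transform of $|x|^{-1}$ is a positive multiple of $|\xi|^{-1}$. Hence
\begin{equation}\label{eq:dual}
  \ahat(v,v)^{1/2}\simeq\sup_{0\ne\ssigma\in H^{1/2}(\R^2)^2}
  \frac{\dual{\nabla_Hv}{\ssigma}}{|\ssigma|_{1/2}}\qquad(v\in X_h).
\end{equation}
From the existing theory of the method we use a single estimate,
\begin{equation}\label{eq:semi}
  \sum_{i=1}^N|v_i|_{H^{1/2}(\Gamma_i)}^2\lesssim\ahat(v,v)\qquad(v\in X_h).
\end{equation}
It follows from \eqref{eq:dual} and \cite[Lemma~4.1]{GHH}, which states that
$|w|_{H^{1/2}(\Gamma_i)}\lesssim\norm{\nabla w}{H^{-1/2}(\Gamma_i)}$ for all
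$w\in H^{1/2}(\Gamma_i)$. Here $H^{-1/2}$ is the dual of $\widetilde H^{1/2}$.
No property of the meshes enters.

\subsection{Matrix form}
We identify $v\in X_h$ with its vector $\xx\in\R^K$ of nodal values and use the indicator functions
of the intervals $E$ as the basis of $Y_h$. If $\Amat$ and $\Bmat$ are the matrices of $a$ and $b$,
then \eqref{eq:mortar} has the system matrix
\[
  \Cmat:=\begin{pmatrix}\Amat&\Bmat^T\\ \Bmat&\mathbf 0\end{pmatrix}.
\]
The mass matrix $\Mmat$ of $Y_h$ is diagonal, with entries $|E|$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preconditioning}\label{sec:precond}

\subsection{Minimal residual method}
Let $\Pmat=\operatorname{diag}(\Pmat_\Amat,\Pmat_\Bmat)$ be symmetric and positive definite, and set
\[
  \widetilde\Cmat:=\Pmat^{-1/2}\Cmat\Pmat^{-1/2}
  =\begin{pmatrix}\widetilde\Amat&\widetilde\Bmat^T\\ \widetilde\Bmat&\mathbf 0\end{pmatrix},
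  \qquad\kappa(\widetilde\Cmat):=\norm{\widetilde\Cmat}2\norm{\widetilde\Cmat^{-1}}2 .
\]
The preconditioned minimal residual method (MINRES) reduces the residual by a prescribed factor in
$O(\kappa(\widetilde\Cmat))$ steps, see \cite{WFS}. The spectrum can be located from the blocks.

\begin{proposition}[{\cite[Lemma~2.1]{RW}}]\label{prop:RW}
Suppose that $\widetilde\Amat$ has extreme eigenvalues $0<\Lambda_-\le\Lambda_+$ and that
$\widetilde\Bmat$ has full row rank and extreme singular values $0<\Sigma_-\le\Sigma_+$.
Then $\spec(\widetilde\Cmat)$ is contained in
\[
  \Bigl[\tfrac12\bigl(\Lambda_--\sqrt{\Lambda_-^2+4\Sigma_+^2}\bigr),
  \tfrac12\bigl(\Lambda_+-\sqrt{\Lambda_+^2+4\Sigma_-^2}\bigr)\Bigr]
  \cup\Bigl[\Lambda_-,\tfrac12\bigl(\Lambda_++\sqrt{\Lambda_+^2+4\Sigma_+^2}\bigr)\Bigr].
\]
\end{proposition}

\subsection{Preconditioner and main results}
We start from a stable splitting of $X_h$ in the broken $H^{1/2}$-norm and then modify it near the
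skeleton. Statements not proved on the spot are proved in Section~\ref{sec:proofs}.

\subsubsection{Multilevel splitting}
A finite family of functions $\phi_\lambda\in X_h$ with \emph{scales} $0<r_\lambda\le C$ is called
\emph{localized} if there are points $x_\lambda\in\R^2$ such that
\begin{itemize}
\item[(L1)] $\supp\phi_\lambda$ lies in the disc $B_\lambda$ with center $x_\lambda$ and radius $Cr_\lambda$;
\item[(L2)] for all $x\in\R^2$ and $r>0$, at most $C$ indices satisfy $r\le r_\lambda<2r$ and
  $|x_\lambda-x|\le r$;
\item[(L3)] $|\phi_\lambda|+r_\lambda|\nabla_H\phi_\lambda|\le C$.
\end{itemize}
By (L2), the discs $B_\lambda$ with $r\le r_\lambda<2r$ have bounded overlap.

For $j\ge0$ and $k\in\Z^2$, let $\varphi_{jk}$ be the bilinear hat function of the Cartesian grid
$2^{-j}\Z^2$ at the point $2^{-j}k$. Call $(j,k)$ \emph{active} for $\Gamma_i$ if
$\supp\varphi_{jk}$ meets an element $T\in\TT_i$ with $h_T\le2^{-j}$.
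Let $\Phi$ be the family that consists, for $i=1,\dots,N$, of
\[
  \Pi_i\varphi_{jk}\ \text{ with scale }2^{-j}\quad((j,k)\text{ active for }\Gamma_i),
  \qquad\eta_z\ \text{ with scale }h_z\quad(z\in\KK_i).
\]

\begin{lemma}\label{lem:splitting}
The family $\Phi=(\phi_\lambda)$ is localized and has $O(K)$ members. Every $v\in X_h$ has a
representation
\begin{equation}\label{eq:stable}
  v=\sum_\lambda c_\lambda\phi_\lambda\qquad\text{with}\qquad
  \sum_\lambda r_\lambda c_\lambda^2\lesssim\norm v{H^{1/2}(\TT)}^2 .
\end{equation}
\end{lemma}

\subsubsection{Correction of the jumps}
For an edge $\gamma_\ell$ we use Cartesian coordinates $(s,t)$ in which $\gamma_\ell$ lies on the
$s$-axis and $\partial_t=\nn_\ell\cdot\nabla$. For an open interval $J\subseteq\gamma_\ell$ define
\[
  \delta_J(s):=\dist(s,\R\setminus J),\qquad p_J(s,t):=(\delta_J(s)-\beta|t|)_+,\qquad
  \Diamond_J:=\{p_J>0\}.
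\]
Thus $p_J$ is a pyramid over the open rhombus $\Diamond_J$ with diagonal $J$. We fix $\beta\ge1$ so large that
$\Diamond_{\gamma_\ell}\cap\gamma=\gamma_\ell$ for all $\ell$. This choice depends only on $\TT$.

Let $\DD_\ell$ consist of $\gamma_\ell$ and all open intervals obtained from it by repeated bisection.
The parent of $I\ne\gamma_\ell$ is denoted by $I^+$. We call $I\in\DD_\ell$ \emph{resolved} if
$\overline I$ contains at least three nodes of $\TT_i$ for some $\Gamma_i$ adjacent to $\gamma_\ell$.
Parents of resolved intervals are resolved, and so is $\gamma_\ell$ by Assumption~\ref{ass:mesh}.
Let $\RR$ be the set of resolved intervals on all edges.

For a resolved $I\in\DD_\ell$ choose such a subdomain $\Gamma_i$, and let $z_-,z_+$ be the first and
the last of its nodes in $\overline I$. Set
\[
  q_I:=\sum_{z\in\KK_i\setminus\{z_-,z_+\}}p_I(z)\eta_z,\qquad
  \theta_I:=\frac{q_I}{m_\ell(q_I)},\qquad
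  \omega_I:=\begin{cases}|I|(\theta_I-\theta_{I^+})&\text{if }I\ne\gamma_\ell,\\
  |I|\theta_I&\text{if }I=\gamma_\ell.\end{cases}
\]

Now let $(\phi_\lambda)$ be any localized family. Whenever $m_\ell(\phi_\lambda)\ne0$, pick a point
$y\in\gamma_\ell$ with $[\phi_\lambda](y)\ne0$ that is not a bisection point. Let
$I(\lambda,\ell)$ be the shortest resolved interval of $\DD_\ell$ that contains $y$ and has length at
least $\min\{r_\lambda,|\gamma_\ell|\}$. The corrected functions are
\begin{equation}\label{eq:corrected}
  \widetilde\phi_\lambda:=\phi_\lambda-\sum_{\ell:\ m_\ell(\phi_\lambda)\ne0}
  m_\ell(\phi_\lambda)\,\theta_{I(\lambda,\ell)}.
\end{equation}
Only functions that reach the skeleton are changed.

\begin{lemma}\label{lem:edge}
We have $\#\RR=O(K)$, and $m_k(\theta_I)=\delta_{k\ell}$ for resolved $I\in\DD_\ell$.
If $(\phi_\lambda)$ is localized, then $|I(\lambda,\ell)|\simeq r_\lambda$, and the family formed
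by the $\widetilde\phi_\lambda$ with scales $r_\lambda$ and the $\omega_I$ $(I\in\RR)$ with scales
$|I|$ is localized. All functionals $m_k$ vanish on all members of this family other than
$\omega_{\gamma_1},\dots,\omega_{\gamma_L}$.
\end{lemma}

\subsubsection{Preconditioner for $\Amat$}
We apply the correction to $\Phi$. Writing
$\widetilde{\boldsymbol\phi}_\lambda,\boldsymbol\omega_I\in\R^K$ for the nodal vectors, we define
\begin{equation}\label{eq:PA}
  \Pmat_\Amat^{-1}:=\sum_\lambda r_\lambda^{-1}\,\widetilde{\boldsymbol\phi}_\lambda
  \widetilde{\boldsymbol\phi}_\lambda^T+\sum_{I\in\RR}|I|^{-1}\boldsymbol\omega_I\boldsymbol\omega_I^T .
\end{equation}

\begin{theorem}\label{thm:A}
The matrix \eqref{eq:PA} is positive definite, and
\[
  \xx^T\Amat\xx\simeq\xx^T\Pmat_\Amat\xx\qquad\text{for all }\xx\in\R^K.
\]
With $O(K)$ precomputed data, $\Pmat_\Amat^{-1}$ can be applied to a vector in $O(K)$ operations.
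\end{theorem}

\begin{remark}
The proof of the spectral equivalence uses only that $\Phi$ is localized and satisfies
\eqref{eq:stable}. Any other multilevel system with these two properties can take its place.
\end{remark}

\subsubsection{Preconditioner for the full matrix $\Cmat$}
The next lemma says that $\Bmat\Amat^{-1}\Bmat^T$ is spectrally equivalent to $\Mmat$.

\begin{lemma}\label{lem:infsup}
For all $\psi\in Y_h$,
\[
  \max_{0\ne v\in X_h}\frac{b(v,\psi)}{\norm va}\simeq\norm\psi{L^2(\gamma)}.
\]
\end{lemma}

We can now state our main result.

\begin{theorem}\label{thm:cond}
Let Assumptions~\ref{ass:edges} and~\ref{ass:mesh} hold. Define $\Pmat_\Amat$ by \eqref{eq:PA} and
put $\Pmat_\Bmat:=\Mmat$. Then
\[
  \spec(\Pmat^{-1}\Cmat)\subseteq[-C,-C^{-1}]\cup[C^{-1},C],\qquad\text{and hence}\qquad
  \kappa(\widetilde\Cmat)\le C^2 .
\]
The constant depends only on $\TT$, $\alpha$, the shape regularity, and the constant in
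Assumption~\ref{ass:mesh}. In particular, MINRES reaches a prescribed residual reduction in a number
of steps that is bounded independently of the mesh sizes and their ratios. Each application of $\Pmat^{-1}$
costs $O(K)$ operations.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:A} gives $\Lambda_\pm\simeq1$. The numbers $\Sigma_\pm$ are the extreme values of
$\max_{v\ne0}b(v,\psi)/(\xx^T\Pmat_\Amat\xx)^{1/2}$ over all $\psi\in Y_h$ with
$\norm\psi{L^2(\gamma)}=1$. By Theorem~\ref{thm:A} and Lemma~\ref{lem:infsup}, $\widetilde\Bmat$ has full
row rank and $\Sigma_\pm\simeq1$. Proposition~\ref{prop:RW} yields the inclusion. The cost bound
follows from Theorem~\ref{thm:A}, since $\Mmat$ is diagonal and $\dim Y_h\le K$.
\end{proof}

\subsubsection{Wirebasket preconditioners}
Write $v_i=v_{i,0}+v_{i,1}$, where $v_{i,1}$ collects the nodal contributions from $\partial\Gamma_i$.
Consider the symmetric forms determined by
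\[
  d_\gamma(v,v):=\sum_{i=1}^N\norm{v_i}{L^2(\partial\Gamma_i)}^2,\qquad
  d_0(v,v):=\sum_{i=1}^N\ahat(v_{i,0},v_{i,0}),\qquad d:=\nu\,d_\gamma+d_0,
\]
with a weight $\nu>0$. The summands of $d_0$ are the energies of the conforming hypersingular
operators on the subdomains. Let $\varrho:=\max\{1,|\log\hmin|\}$.

\begin{theorem}\label{thm:wb}
Let $\nu\ge1$ and $\Pmat_\Bmat:=(\nu/\varrho)\Mmat$. Let $\Pmat_\Amat$ be any symmetric matrix with
$C_-\xx^T\Pmat_\Amat\xx\le d(v,v)\le C_+\xx^T\Pmat_\Amat\xx$ for all $v\in X_h$, where
$0<C_-\le1\le C_+$. Then
\[
  \kappa(\widetilde\Cmat)\lesssim\frac{C_+}{C_-}\,\frac{\varrho\,(\nu+\varrho)^2}{\nu},
  \qquad\text{and}\qquad
  \kappa(\widetilde\Cmat)\lesssim\frac{C_+}{C_-}\,(\nu+\varrho)\quad\text{if }N=1.
\]
\end{theorem}

Up to a scalar factor in $\Pmat$, Cases~1, 2, 3 of \cite[Theorem~9]{FH} are the choices
$\nu=1,\varrho^2,\varrho$. For $C_\pm\simeq1$ the bounds become $\varrho^3,\varrho^3,\varrho^2$ in
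general, and $\varrho,\varrho^2,\varrho$ for $N=1$.

\subsection{Proofs and technical details}\label{sec:proofs}
We first verify the properties of the generating functions.

\begin{proof}[Proof of Lemma~\ref{lem:splitting}]
It suffices to consider one subdomain $\Gamma_i$. The nodal functions form a localized family by
shape regularity. If $(j,k)$ is active, then \eqref{eq:grading} shows that all elements within
distance $O(2^{-j})$ of $2^{-j}k$ have diameter $O(2^{-j})$. This gives (L1) with a disc $B_{jk}$
centered at $2^{-j}k$, whose radius we take to be at least $3\cdot2^{-j}$. Property (L2) is clear, and (L3)
follows from \eqref{eq:interp}. We also have $|B_{jk}\cap\Gamma_i|\gtrsim4^{-j}$ for the area, and
$h\lesssim2^{-j}$ on $B_{jk}\cap\Gamma_i$. The number of active pairs is therefore at most a
constant times
\[
  \int_{\Gamma_i}\sum_{(j,k)\text{ active}}4^j\one_{B_{jk}}\,dx
  \lesssim\int_{\Gamma_i}h^{-2}\,dx\lesssim K.
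\]

Let $u\in H^{1/2}(\R^2)$ be an extension of $v_i$ with
$\norm u{H^{1/2}(\R^2)}\lesssim\norm{v_i}{H^{1/2}(\Gamma_i)}$. Put
$u_j:=\sum_k\bar u_{jk}\varphi_{jk}$, where $\bar u_{jk}$ is the mean of $u$ over
$\supp\varphi_{jk}$. By Jensen's inequality,
\[
  \sum_{j\ge0}2^j\norm{u-u_j}{L^2(\R^2)}^2
  \lesssim\sum_{j\ge0}8^j\iint_{|x-y|\le3\cdot2^{-j}}|u(x)-u(y)|^2\,dx\,dy\lesssim|u|_{1/2}^2 .
\]
With $u_{-1}:=0$, expand $u_j-u_{j-1}=\sum_kc_{jk}\varphi_{jk}$. Then
$u=\sum_{j,k}c_{jk}\varphi_{jk}$ in $L^2(\R^2)$, and
$\sum_{j,k}2^{-j}c_{jk}^2\lesssim\norm{v_i}{H^{1/2}(\Gamma_i)}^2$. On $\Gamma_i$ consider the remainder
\[
  w:=v_i-\sum_{\text{active}}c_{jk}\Pi_i\varphi_{jk}
  =\sum_{\text{inactive}}c_{jk}\varphi_{jk}+\sum_{\text{active}}c_{jk}(\varphi_{jk}-\Pi_i\varphi_{jk}),
\]
which belongs to $X_{h,i}$. If $(j,k)$ is inactive and $\varphi_{jk}(x)\ne0$, then $2^jh(x)>1$.
For the active pairs we use \eqref{eq:interp}. Defining $B_{jk}$ in the same way for all pairs, we obtain
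\[
  |w|\lesssim\sum_{j\ge0}\min\{1,2^jh\}\,g_j\quad\text{a.e. in }\Gamma_i,\qquad
  g_j:=\sum_k|c_{jk}|\one_{B_{jk}}.
\]
Since $\sum_j2^{-j}\min\{1,2^jh\}^2\lesssim h$, the Cauchy--Schwarz inequality gives
$w^2/h\lesssim\sum_j2^jg_j^2$. Thus
\[
  \sum_{z\in\KK_i}h_zw(z)^2\simeq\int_{\Gamma_i}\frac{w^2}h\,dx\lesssim\sum_{j,k}2^{-j}c_{jk}^2,
\]
and expanding $w$ in the nodal basis completes the representation \eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Let $I\in\DD_\ell$ be resolved, with $\Gamma_i$ and $z_\pm$ as in the definition of $q_I$.
Since $\overline I$ contains an element edge, \eqref{eq:grading} shows that all elements of $\TT_i$
that meet $\overline{\Diamond_I}$ have diameter $O(|I|)$. Hence $\supp q_I$ lies within distance
$O(|I|)$ of $I$. It also follows that $\sum_I|I|^{-1}\one_I\lesssim|e|^{-1}$ on each element edge $e$ of $\TT_i$ along
$\gamma_\ell$, where the sum is over the intervals for which $\Gamma_i$ was chosen.
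Integration over $\gamma_\ell$ gives $\#\RR=O(K)$.

The distance from $z_\pm$ to the corresponding endpoint of $I$ is at most $h_{z_\pm}$.
So $p_I(z_\pm)\le h_{z_\pm}$, and \eqref{eq:interp} yields $|\nabla_Hq_I|\lesssim1$. Clearly $0\le q_I\le|I|$.
Moreover, the interval $J$ between $z_-$ and $z_+$ satisfies
$|I|\le|J|+h_{z_-}+h_{z_+}\lesssim|J|$.
By the choice of $\beta$, the trace of $q_I$ vanishes on $\partial\Gamma_i\setminus J$, so that
$m_k(q_I)=0$ for $k\ne\ell$. On $J$ this trace dominates the piecewise linear interpolant of
$\delta_J$. The interpolant is concave on $J$, and its maximum is $\gtrsim|J|$ by \eqref{eq:split}.
Therefore $|m_\ell(q_I)|\simeq|I|^2$, and
\begin{equation}\label{eq:theta}
  m_k(\theta_I)=\delta_{k\ell},\qquad|I|\,|\theta_I|+|I|^2|\nabla_H\theta_I|\lesssim1 .
\end{equation}

Next let $y$ be the point used to define $I(\lambda,\ell)$. In one of the adjacent meshes there is an element
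$T\subseteq\supp\phi_\lambda$ with an edge along $\gamma_\ell$ that contains $y$. By (L1),
$h_T\lesssim r_\lambda$. An unresolved interval that contains $y$ is covered by at most three
consecutive element edges of this mesh, so its length is $O(r_\lambda)$.
The child of $I(\lambda,\ell)$ containing $y$ is either unresolved or shorter than $r_\lambda$.
Hence $|I(\lambda,\ell)|\lesssim r_\lambda$. The reverse bound holds because $r_\lambda\lesssim1$.
The remaining assertions follow from \eqref{eq:theta} and $|m_\ell(\phi_\lambda)|\lesssim r_\lambda$.
\end{proof}

The proofs of Theorem~\ref{thm:A} and Lemma~\ref{lem:infsup} need three summation lemmas.
The first one exploits the vanishing jump means. Its hypothesis on the gradients follows from (L1) and (L3);
the weaker form is needed for Lemma~\ref{lem:infsup}.

\begin{lemma}\label{lem:synth}
Let $\phi_\lambda\in X_h$ with scales $r_\lambda\lesssim1$ satisfy {\rm(L1)}, {\rm(L2)}, and
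$\norm{\nabla_H\phi_\lambda}{L^{3/2}(\Gamma)}\lesssim r_\lambda^{1/3}$.
Suppose that $m_\ell(\phi_\lambda)=0$ for all $\ell$, apart from $O(1)$ indices $\lambda$ for which
$r_\lambda\simeq1$ and $|m_\ell(\phi_\lambda)|\lesssim1$. Then, for all real coefficients,
\[
  \Bigl\|\sum_\lambda c_\lambda\phi_\lambda\Bigr\|_a^2\lesssim\sum_\lambda r_\lambda c_\lambda^2 .
\]
\end{lemma}

\begin{proof}
The Sobolev inequality gives
$\norm\ssigma{L^3(\Gamma)}\lesssim\norm\ssigma{L^4(\R^2)}\lesssim|\ssigma|_{1/2}$. By \eqref{eq:dual},
the exceptional functions thus have $\norm{\phi_\lambda}a\lesssim1$, and we may omit them. For the
others, the divergence theorem gives
$\int\nabla_H\phi_\lambda\,dx=\sum_\ell m_\ell(\phi_\lambda)\nn_\ell=0$.
Let $\bar\ssigma_\lambda$ be the mean of $\ssigma$ over $B_\lambda$. H\"older's inequality and the
scale-invariant Sobolev--Poincar\'e inequality for $H^{1/3}\subset L^3$ show that
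\[
  |\dual{\nabla_H\phi_\lambda}\ssigma|
  \lesssim r_\lambda^{1/3}\norm{\ssigma-\bar\ssigma_\lambda}{L^3(B_\lambda)}
  \lesssim r_\lambda^{1/3}|\ssigma|_{H^{1/3}(B_\lambda)}.
\]
If $x,y\in B_\lambda$, then $r_\lambda\gtrsim|x-y|$. So (L2) implies
$\sum_{\lambda:\,x,y\in B_\lambda}r_\lambda^{-1/3}\lesssim|x-y|^{-1/3}$, and
\[
  \sum_\lambda r_\lambda^{-1}\dual{\nabla_H\phi_\lambda}\ssigma^2
  \lesssim\iint\frac{|\ssigma(x)-\ssigma(y)|^2}{|x-y|^{8/3}}
  \sum_{\lambda:\,x,y\in B_\lambda}r_\lambda^{-1/3}\,dx\,dy\lesssim|\ssigma|_{1/2}^2 .
\]
The Cauchy--Schwarz inequality and \eqref{eq:dual} give the bound for $\ahat$, which coincides
with $a$ on these functions.
\end{proof}

For an open interval $J\subseteq\gamma_\ell$ let $\zeta_J:=1-\beta|t|/\delta_J(s)$ in $\Diamond_J$
and $\zeta_J:=0$ elsewhere. This function is locally Lipschitz away from the two points of
$\partial J$, and
\begin{equation}\label{eq:zeta}
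  0\le\zeta_J\le1,\qquad\zeta_J|_\gamma=\one_J,\qquad|\nabla\zeta_J(x)|\lesssim\dist(x,\partial J)^{-1}.
\end{equation}
In particular, $\zeta_J\in W^{1,3/2}(\R^2)\subset H^{2/3}(\R^2)$. We define $G_J(v)$ and integrate
by parts on the subdomains:
\begin{equation}\label{eq:green}
  G_J(v):=\dual{\nabla_Hv}{\zeta_J\nn_\ell}=\int_J[v]\,ds-\int_\Gamma v\,\partial_t\zeta_J\,dx
  \qquad(v\in X_h).
\end{equation}

\begin{lemma}\label{lem:analysis}
For all $v\in X_h$ and all $\ell$ we have
$\sum_{I\in\DD_\ell}|I|^{-1}G_I(v)^2\lesssim\ahat(v,v)$.
\end{lemma}

\begin{proof}
Take numbers $y_I$, finitely many of them nonzero. Let $\zeta^{(j)}:=\sum y_I\zeta_I$ and
$S_j^2:=\sum|I|y_I^2$, where both sums run over the intervals of length $2^{-j}|\gamma_\ell|$.
All $\zeta_I$ are translates and dilates of one function, so $|\zeta_I|_s^2\simeq|I|^{2-2s}$ for
$s\in\{1/3,2/3\}$. The rhombi of one level are disjoint. Hence at most two terms contribute to any
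difference $\zeta^{(j)}(x)-\zeta^{(j)}(y)$, and
\[
  |\zeta^{(j)}|_s^2\le2\sum y_I^2|\zeta_I|_s^2\lesssim2^{j(2s-1)}S_j^2 .
\]
For $j\le k$, the Fourier representation bounds the $|\cdot|_{1/2}$ inner product of $\zeta^{(j)}$
and $\zeta^{(k)}$ by a multiple of
$|\zeta^{(j)}|_{2/3}|\zeta^{(k)}|_{1/3}\lesssim2^{-(k-j)/6}S_jS_k$.
Summation gives $|\sum_Iy_I\zeta_I|_{1/2}^2\lesssim\sum_I|I|y_I^2$. By \eqref{eq:dual},
\[
  \sum_Iy_IG_I(v)\lesssim\ahat(v,v)^{1/2}\Bigl(\sum_I|I|y_I^2\Bigr)^{1/2}.
\]
Now choose $y_I=G_I(v)/|I|$ on an arbitrary finite set of intervals.
\end{proof}

\begin{lemma}\label{lem:matrix}
Let $(x_\lambda,r_\lambda)$ satisfy {\rm(L2)}. For $I\in\DD_\ell$ let $Z_I$ consist of the endpoints
and the midpoint of $I$. Suppose that $e_{I\lambda}=0$ unless
$\dist(x_\lambda,I)\lesssim r_\lambda+|I|$, and that
\begin{equation}\label{eq:entries}
  |e_{I\lambda}|\lesssim\frac{|I|^2}{r_\lambda}\quad\text{if }r_\lambda\ge|I|,\qquad
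  |e_{I\lambda}|\lesssim\frac{r_\lambda^2}{r_\lambda+\dist(x_\lambda,Z_I)}\quad\text{if }r_\lambda<|I|.
\end{equation}
Then $\sum_{I\in\DD_\ell}|I|^{-1}\bigl(\sum_\lambda e_{I\lambda}c_\lambda\bigr)^2
\lesssim\sum_\lambda r_\lambda c_\lambda^2$ for all real coefficients.
\end{lemma}

\begin{proof}
We have to bound the $\ell^2$ operator norm of the matrix with entries
$e_{I\lambda}(|I|r_\lambda)^{-1/2}$. Consider its block with $|I|=2^{-j}|\gamma_\ell|$ and
$2^{-k}|\gamma_\ell|\le r_\lambda<2^{1-k}|\gamma_\ell|$.

If $k\le j$, each row has $O(1)$ nonzero entries and each column has $O(2^{j-k})$. The entries are
$O(2^{-3(j-k)/2})$, so the block has norm $O(2^{-(j-k)})$.

If $k>j$, each column has $O(1)$ nonzero entries. The sum of the squared entries in row $I$ is
bounded by a multiple of
\[
  2^{j-k}\sum_{\lambda:\ \dist(x_\lambda,I)\lesssim2^{-j}}\bigl(1+2^k\dist(x_\lambda,Z_I)\bigr)^{-2}
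  \lesssim2^{j-k}(1+k-j).
\]
Here we used that, by (L2), each of the $O(1+k-j)$ dyadic annuli around a point of $Z_I$ contributes $O(1)$.
So this block has squared norm $O(2^{j-k}(1+k-j))$.

In both cases the norms decay geometrically in $|j-k|$, and Young's inequality for sequences finishes the proof.
\end{proof}

We come to the central estimate. Let $(\phi_\lambda)$ be localized and $I\in\DD_\ell$. Write
$\lambda\prec I$ if $m_\ell(\phi_\lambda)\ne0$ and $I(\lambda,\ell)\subseteq I$. For given
coefficients $c_\lambda$, the jump integral accumulated in $I$ is
\[
  \mu_I:=\sum_{\lambda\prec I}c_\lambda m_\ell(\phi_\lambda).
\]
It vanishes if $I$ is not resolved.

\begin{lemma}\label{lem:key}
Let $(\phi_\lambda)$ be localized and $v=\sum_\lambda c_\lambda\phi_\lambda$. Then
\begin{gather}
  v=\sum_\lambda c_\lambda\widetilde\phi_\lambda+\sum_{I\in\RR}\frac{\mu_I}{|I|}\,\omega_I,
  \label{eq:rep}\\
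  a(v,v)\lesssim\sum_\lambda r_\lambda c_\lambda^2+\sum_{I\in\RR}\frac{\mu_I^2}{|I|},
  \label{eq:upper}\\
  \sum_{I\in\RR}\frac{\mu_I^2}{|I|}+\norm{[v]}{L^2(\gamma)}^2
  \lesssim\ahat(v,v)+\sum_\lambda r_\lambda c_\lambda^2 .\label{eq:lower}
\end{gather}
\end{lemma}

\begin{proof}
For resolved $J$ we have the telescoping sum $\theta_J=\sum_{I\supseteq J}|I|^{-1}\omega_I$. Inserting it
in \eqref{eq:corrected} gives \eqref{eq:rep}. Then \eqref{eq:upper} follows from
Lemmas~\ref{lem:edge} and~\ref{lem:synth}.

For the first term in \eqref{eq:lower}, fix $\ell$ and write
\[
  \mu_I=G_I(v)+\sum_\lambda e_{I\lambda}c_\lambda,\qquad
  e_{I\lambda}:=m_\ell(\phi_\lambda)\one_{\{\lambda\prec I\}}-G_I(\phi_\lambda)\qquad(I\in\DD_\ell).
\]
By Lemma~\ref{lem:analysis}, it is enough to check the hypotheses of Lemma~\ref{lem:matrix}.
Both terms of $e_{I\lambda}$ vanish unless $B_\lambda$ meets $\Diamond_I$.

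Let $r_\lambda\ge|I|$. Then (L3) gives $|G_I(\phi_\lambda)|\lesssim|I|^2/r_\lambda$. If
$\lambda\prec I$, then $r_\lambda\simeq|I(\lambda,\ell)|\le|I|$, and so
$|m_\ell(\phi_\lambda)|\lesssim r_\lambda\lesssim|I|^2/r_\lambda$ as well.

Let $r_\lambda<|I|$. By \eqref{eq:green},
\[
  e_{I\lambda}=\Bigl(m_\ell(\phi_\lambda)\one_{\{\lambda\prec I\}}-\int_I[\phi_\lambda]\,ds\Bigr)
  +\int_\Gamma\phi_\lambda\,\partial_t\zeta_I\,dx .
\]
The bracket is $O(r_\lambda)$. There is a disc $B_\lambda'$ with center $x_\lambda$ and radius
$O(r_\lambda)$ that contains $B_\lambda$ and, if defined, $I(\lambda,\ell)$. If $B_\lambda'$ contains no endpoint of
$I$, then $B_\lambda'\cap\gamma_\ell$ is either contained in $I$ or disjoint from it. In both
cases the bracket is zero. The bracket therefore obeys \eqref{eq:entries}. So does the last integral,
by (L3), \eqref{eq:zeta} and
\begin{equation}\label{eq:sing}
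  \int_{B_\lambda}\frac{dx}{\dist(x,Z_I)}\lesssim\frac{r_\lambda^2}{r_\lambda+\dist(x_\lambda,Z_I)}.
\end{equation}
This bounds the first term in \eqref{eq:lower}.

For the jump, let $I',I''$ be the halves of $I$ and put
$\Delta_I(v):=\int_{I'}[v]\,ds-\int_{I''}[v]\,ds$. Since $m_\ell(v)=\mu_{\gamma_\ell}$, Parseval's
identity for the Haar basis reads
\[
  \norm{[v]}{L^2(\gamma_\ell)}^2=\frac{\mu_{\gamma_\ell}^2}{|\gamma_\ell|}
  +\sum_{I\in\DD_\ell}\frac{\Delta_I(v)^2}{|I|}.
\]
The first term has just been bounded. For the second we write
\[
  \Delta_I(v)=G_{I'}(v)-G_{I''}(v)+\sum_\lambda e'_{I\lambda}c_\lambda,\qquad
  e'_{I\lambda}:=\Delta_I(\phi_\lambda)-G_{I'}(\phi_\lambda)+G_{I''}(\phi_\lambda).
\]
Again $e'_{I\lambda}=0$ unless $B_\lambda$ meets $\Diamond_I$. The jump $[\phi_\lambda]$ has Lipschitz
constant $O(r_\lambda^{-1})$ on $\gamma_\ell$, so all three terms of $e'_{I\lambda}$ are
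$O(|I|^2/r_\lambda)$. On the other hand, \eqref{eq:green} gives
$e'_{I\lambda}=\int_\Gamma\phi_\lambda\,\partial_t(\zeta_{I'}-\zeta_{I''})\,dx$, which is bounded by means of
\eqref{eq:zeta} and \eqref{eq:sing}. Thus \eqref{eq:entries} holds for $e'_{I\lambda}$, and
Lemmas~\ref{lem:analysis} and~\ref{lem:matrix} complete the proof.
\end{proof}

As a first consequence, we remove the logarithm from the ellipticity estimate of \cite[Lemma~3]{FH}
and gain control of the jumps.

\begin{lemma}\label{lem:ell}
For all $v\in X_h$ we have
$\norm v{H^{1/2}(\TT)}^2+\norm{[v]}{L^2(\gamma)}^2\lesssim a(v,v)$.
\end{lemma}

\begin{proof}
Let $\bar v$ be the subdomain-wise mean of $v$, and $w:=v-\bar v\in X_h$. Then
$\ahat(w,w)=\ahat(v,v)$. Poincar\'e's inequality and \eqref{eq:semi} give
$\norm w{H^{1/2}(\TT)}^2\lesssim\ahat(v,v)$. Applying \eqref{eq:stable} and \eqref{eq:lower} to $w$,
we find $\norm{[w]}{L^2(\gamma)}^2\lesssim\ahat(v,v)$. It follows that
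\[
  \sum_\ell m_\ell(\bar v)^2\le2\sum_\ell\bigl(m_\ell(v)^2+m_\ell(w)^2\bigr)\lesssim a(v,v).
\]
A subdomain-wise constant function with no jumps, including those on $\partial\Gamma$, is zero.
So the left-hand side is a squared norm on a fixed $N$-dimensional space, and it controls
$\norm{\bar v}{H^{1/2}(\TT)}^2+\norm{[\bar v]}{L^2(\gamma)}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $\Pmat_\Amat^{-1}=\Smat\Dmat^{-1}\Smat^T$, where the columns of $\Smat$ are the vectors
$\widetilde{\boldsymbol\phi}_\lambda$ and $\boldsymbol\omega_I$, and $\Dmat$ is the diagonal matrix of
their scales. By \eqref{eq:stable} and \eqref{eq:rep}, $\Smat$ is surjective. Hence
$\Pmat_\Amat^{-1}$ is positive definite and
\[
  \xx^T\Pmat_\Amat\xx=\min\{\cc^T\Dmat\cc:\ \Smat\cc=\xx\}.
\]
Lemmas~\ref{lem:edge} and~\ref{lem:synth} give $a(v,v)\lesssim\cc^T\Dmat\cc$ for every admissible $\cc$.
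Conversely, take the representation \eqref{eq:stable} and convert it into \eqref{eq:rep}. By
\eqref{eq:lower} and Lemma~\ref{lem:ell},
\[
  \xx^T\Pmat_\Amat\xx\le\sum_\lambda r_\lambda c_\lambda^2+\sum_{I\in\RR}\frac{\mu_I^2}{|I|}
  \lesssim\ahat(v,v)+\norm v{H^{1/2}(\TT)}^2\lesssim a(v,v).
\]

It remains to count operations. The matrix $\Smat$ has $O(K)$ columns. Each is a combination of
$O(1)$ functions $\eta_z$, $\Pi_i\varphi_{jk}$ with $(j,k)$ active, and $\Pi_ip_I$ with $I\in\RR$.
We store the coefficients of these combinations. To apply $\Smat$, we then have to evaluate
sums $\sum c_{jk}\varphi_{jk}$ and $\sum c_Ip_I$ at all nodes of $\TT_i$.

For the first sum, consider the half-open dyadic squares $Q$ of side $2^{-j}\le1$ that have a corner
$2^{-j}k$ with $(j,k)$ active. There are $O(K)$ of them. Equivalently, the closed concentric square of side
$3\cdot2^{-j}$ meets an element with $h_T\le2^{-j}$. This property passes to the parent of $Q$,
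so the squares form a forest. On $Q$, the sum of all terms of level at most $j$ is a bilinear
polynomial. It is obtained from the polynomial of the parent in $O(1)$ operations. The value of
the full sum at a node is the value of the polynomial on the smallest square of the forest that contains the node.

For the second sum, use the tree of resolved intervals of an edge adjacent to $\Gamma_i$.
The rhombi $\Diamond_I$ are nested in the same way as the intervals. On
$\Diamond_I\cap\overline\Gamma_i$, the terms that belong to proper ancestors of $I$ add up to an affine
function, which again is computed from the data of the parent in $O(1)$ operations. At a node we
take the shortest resolved $I$ whose rhombus contains it, and add $c_Ip_I$ to this affine function.
If there is no such $I$, the value is zero.

With the trees and the positions of the nodes in them stored, $\Smat$ is applied by $O(K)$
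additions and multiplications by constants. Transposing these steps and reversing their order applies
$\Smat^T$ in $O(K)$ operations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:infsup}]
The upper bound follows from Lemma~\ref{lem:ell}. For the lower bound, fix $\ell$ and put
$i:=\ell_{\rm lag}$. We construct $v^\ell\in X_{h,i}$ whose trace vanishes on
$\partial\Gamma_i\setminus\gamma_\ell$ and has mean value $\psi|_E$ on each $E\in\tau_\ell$, and
for which $\norm{v^\ell}a\lesssim\norm\psi{L^2(\gamma_\ell)}$. Then $v:=\sum_\ell v^\ell$ satisfies
$b(v,\psi)=\norm\psi{L^2(\gamma)}^2$ and $\norm va\lesssim\norm\psi{L^2(\gamma)}$, as required.

Let $J\subseteq\gamma_\ell$ be an open interval made up of elements of $\tau_\ell$. The function
$\Pi_i\zeta_J$ equals $1$ at the nodes in $J$ and $0$ at all other nodes of $\partial\Gamma_i$.
Its mean on $E\in\tau_\ell$ agrees with that of $\one_J$, except on the one or two outermost elements
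of $J$. Each of these has an interior node $z$ by Assumption~\ref{ass:mesh}. Adding a multiple of
$\eta_z$ of size $O(1)$ corrects the mean. Call the resulting function $u_J$.

By \eqref{eq:grading}, the support of $u_J$ lies within distance $O(|J|)$ of $J$. We claim that
$|\nabla_Hu_J(x)|\lesssim\dist(x,\partial J)^{-1}$. On elements with
$\dist(T,\partial J)\le C'h_T$ this follows from $|\nabla_Hu_J|\lesssim h_T^{-1}$.
If $C'$ is large enough, the added nodal functions vanish on all other elements, by
Assumption~\ref{ass:mesh}. There the claim follows from \eqref{eq:interp} and \eqref{eq:zeta}.
Integration gives
\begin{equation}\label{eq:uJ}
  \norm{\nabla_Hu_J}{L^{3/2}(\Gamma)}\lesssim|J|^{1/3}.
\end{equation}

Starting with $\gamma_\ell$, split each interval $J$ that comprises at least two elements of
$\tau_\ell$ into $J'$ and $J''$ as in \eqref{eq:split}. The intervals so obtained are nested or disjoint,
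and their lengths decrease geometrically along each branch. Their midpoints and lengths therefore satisfy
(L2). For each interval $J$ that is split, put
\[
  \psi_J:=\frac{|J|}{|J'|}\one_{J'}-\frac{|J|}{|J''|}\one_{J''},\qquad
  w_J:=\frac{|J|}{|J'|}u_{J'}-\frac{|J|}{|J''|}u_{J''}.
\]
The $\psi_J$ and $\one_{\gamma_\ell}$ form an orthogonal basis of the piecewise constants on
$\tau_\ell$, and $\norm{\psi_J}{L^2(\gamma_\ell)}^2\simeq|J|$. Expand
$\psi|_{\gamma_\ell}=c_0\one_{\gamma_\ell}+\sum_Jc_J\psi_J$ and set
$v^\ell:=c_0u_{\gamma_\ell}+\sum_Jc_Jw_J$. This function has the required trace properties.
Since $m_k(w_J)=0$ for all $k$, Lemma~\ref{lem:synth} and \eqref{eq:uJ} give
\[
  \norm{v^\ell}a^2\lesssim c_0^2+\sum_J|J|c_J^2\simeq\norm\psi{L^2(\gamma_\ell)}^2.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:cond}. For Theorem~\ref{thm:wb} we sharpen
\cite[Lemma~6]{FH}.

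\begin{lemma}\label{lem:wb}
For all $v\in X_h$,
\begin{equation}\label{eq:wb}
  a(v,v)\lesssim\varrho\,d_\gamma(v,v)+d_0(v,v),\qquad
  d_\gamma(v,v)\lesssim\varrho\,a(v,v),\qquad d_0(v,v)\lesssim\varrho^2a(v,v).
\end{equation}
If $N=1$, then $d_\gamma(v,v)\lesssim a(v,v)$ and $d_0(v,v)\lesssim\varrho\,a(v,v)$ for $v\in X_h$, and
$d_0(v,v)\lesssim a(v,v)$ for $v\in V_h$.
\end{lemma}

\begin{proof}
Consider a localized family with all $r_\lambda\ge\hmin$. The Cauchy--Schwarz inequality gives
$\mu_I^2\lesssim(\sum_{\lambda\prec I}r_\lambda)(\sum_{\lambda\prec I}r_\lambda c_\lambda^2)$, and
each $\lambda$ satisfies $\lambda\prec I$ for $O(\varrho)$ intervals. So \eqref{eq:upper} yields
\begin{equation}\label{eq:crude}
  \Bigl\|\sum_\lambda c_\lambda\phi_\lambda\Bigr\|_a^2\lesssim(1+\varrho\,\Theta)\sum_\lambda r_\lambda c_\lambda^2,
  \qquad\Theta:=\max_{I\in\RR}\frac1{|I|}\sum_{\lambda\prec I}r_\lambda .
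\end{equation}

We first apply this to the nodal functions at the nodes on the subdomain boundaries and to
$v^{(1)}:=\sum_iv_{i,1}=\sum_zc_z\eta_z$. Here $\sum_zh_zc_z^2\simeq d_\gamma(v,v)$.
If $z\prec I$, then $z$ is an endpoint of an element edge that overlaps $I$ and has length
$\simeq h_z\lesssim|I|$. Hence $\Theta\lesssim1$, and
\begin{equation}\label{eq:v1}
  \norm{v^{(1)}}a^2\lesssim\varrho\,d_\gamma(v,v).
\end{equation}
Since $\norm{v_{i,0}}a^2=\ahat(v_{i,0},v_{i,0})$, the first estimate in \eqref{eq:wb} follows from the
triangle inequality.

Next we use $\Phi$ and \eqref{eq:stable}. The scales of $\Phi$ fall into $O(\varrho)$ dyadic ranges.
Thus every point lies in $O(\varrho)$ of the discs $B_\lambda$, and
\[
  d_\gamma(v,v)\lesssim\varrho\sum_\lambda c_\lambda^2\,d_\gamma(\phi_\lambda,\phi_\lambda)
  \lesssim\varrho\sum_\lambda r_\lambda c_\lambda^2\lesssim\varrho\,\norm v{H^{1/2}(\TT)}^2 .
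\]
If $\lambda\prec I$, then $\dist(x_\lambda,I)\lesssim r_\lambda\lesssim|I|$. By (L2), each dyadic range
contributes $O(|I|)$ to $\sum_{\lambda\prec I}r_\lambda$, so $\Theta\lesssim\varrho$. Applied to $v_i$,
\eqref{eq:crude} gives $\norm{v_i}a^2\lesssim\varrho^2\norm{v_i}{H^{1/2}(\Gamma_i)}^2$. With
\eqref{eq:v1}, also applied to $v_i$, we obtain
\[
  d_0(v,v)=\sum_i\norm{v_i-v_{i,1}}a^2\lesssim\varrho^2\norm v{H^{1/2}(\TT)}^2+\varrho\,d_\gamma(v,v)
  \lesssim\varrho^2\norm v{H^{1/2}(\TT)}^2 .
\]
Lemma~\ref{lem:ell} now gives the other two estimates in \eqref{eq:wb}.

Let $N=1$. Then $d_\gamma(v,v)=\norm{[v]}{L^2(\gamma)}^2\lesssim a(v,v)$ by Lemma~\ref{lem:ell}, and
$d_0(v,v)=\norm{v-v^{(1)}}a^2\lesssim\varrho\,a(v,v)$ by \eqref{eq:v1}. It remains to remove the
factor $\varrho$ from \eqref{eq:v1} when $v\in V_h$. For $I\in\DD_\ell$, let $I^\circ$ be the union
of the elements of $\tau_\ell$ contained in $\overline I$. Then $\int_{I^\circ}[v^{(1)}]\,ds=0$, so that, for the
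boundary nodal functions,
\[
  \mu_I=\sum_ze_{Iz}c_z,\qquad
  e_{Iz}:=m_\ell(\eta_z)\one_{\{z\prec I\}}-\int_{I^\circ}[\eta_z]\,ds .
\]
Every $E\in\tau_\ell$ on which $[\eta_z]$ does not vanish identically has $|E|\simeq h_z$.
Hence both terms of $e_{Iz}$ vanish unless $h_z\lesssim|I|$. These elements $E$ and the interval
$I(z,\ell)$ lie in a disc of radius $O(h_z)$ around $z$. If this disc contains no endpoint of $I$,
the two terms are equal. So $e_{Iz}=0$ unless $\dist(z,\partial I)\lesssim h_z\lesssim|I|$, and
always $|e_{Iz}|\lesssim h_z$. Lemma~\ref{lem:matrix} applies and gives
$\sum_I\mu_I^2/|I|\lesssim\sum_zh_zc_z^2$. By \eqref{eq:upper},
$\norm{v^{(1)}}a^2\lesssim d_\gamma(v,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wb}]
Replacing $\Pmat_\Amat$ by the matrix of $d$ changes the condition number by at most the factor
$C_+/C_-$. We may therefore assume that $\Pmat_\Amat$ is this matrix. Put
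$\varepsilon:=\nu/\varrho$, $\norm vd:=d(v,v)^{1/2}$, and
\[
  C_0:=\max_{0\ne v\in V_h}\frac{d(v,v)}{a(v,v)}\ \le\ C_1:=\max_{0\ne v\in X_h}\frac{d(v,v)}{a(v,v)}.
\]
By \eqref{eq:wb} and $|b(v,\psi)|\lesssim d_\gamma(v,v)^{1/2}\norm\psi{L^2(\gamma)}$,
\begin{equation}\label{eq:normC}
  \norm{\widetilde\Cmat}2\le\norm{\widetilde\Amat}2+\norm{\widetilde\Bmat}2
  \lesssim1+\varrho/\nu+(\nu\varepsilon)^{-1/2}\lesssim1+\varrho/\nu .
\end{equation}
The norm $\norm{\widetilde\Cmat^{-1}}2$ is the maximum of
$(\norm ud^2+\varepsilon\norm\chi{L^2(\gamma)}^2)^{1/2}$ over the solutions $(u,\chi)\in X_h\times Y_h$ of
\begin{equation}\label{eq:aux}
  a(u,v)+b(v,\chi)=d(w,v),\qquad b(u,\psi)=\varepsilon\int_\gamma g\psi\,ds
  \qquad((v,\psi)\in X_h\times Y_h)
\end{equation}
with data $(w,g)\in X_h\times Y_h$ such that $\norm wd^2+\varepsilon\norm g{L^2(\gamma)}^2\le1$.
Split $u=u'+u''$, with $u'\in V_h$ and $u''$ orthogonal to $V_h$ with respect to $a$. Testing with $u'$ gives
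$\norm{u'}a^2\le\norm{u'}d$. Hence $\norm{u'}d\le C_0$ and $\norm{u'}a\le C_0^{1/2}$.
The inf-sup bound of Lemma~\ref{lem:infsup} gives
$\norm{u''}a\lesssim\varepsilon\norm g{L^2(\gamma)}\le\varepsilon^{1/2}$, so
$\norm{u''}d\lesssim(C_1\varepsilon)^{1/2}$. It also gives
$\norm\chi{L^2(\gamma)}\lesssim C_1^{1/2}+\norm ua\lesssim C_1^{1/2}+\varepsilon^{1/2}$. Altogether,
\[
  \norm{\widetilde\Cmat^{-1}}2\lesssim C_0+(C_1\varepsilon)^{1/2}+\varepsilon .
\]
In general, Lemma~\ref{lem:wb} yields $C_1\lesssim\varrho(\nu+\varrho)$, and so
$\norm{\widetilde\Cmat^{-1}}2\lesssim\varrho(\nu+\varrho)$. For $N=1$ it yields $C_0\lesssim\nu$ and
$C_1\varepsilon\lesssim(\nu+\varrho)\nu/\varrho\lesssim\nu^2$, and so
$\norm{\widetilde\Cmat^{-1}}2\lesssim\nu$. Multiplying by \eqref{eq:normC} proves both bounds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}

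We show by explicit test functions that Theorem~\ref{thm:wb} is sharp, and then compare it with
published data. No new computations are reported.

\subsection{Problems with one and two square subdomains}
Let $\Gamma_1:=(0,1)^2$ and $\Gamma_2:=(-1,0)\times(0,1)$. We consider $\TT=\{\Gamma_1\}$ and
$\TT=\{\Gamma_1,\Gamma_2\}$. The meshes consist of squares of side $2^{-n}$ with $n\ge4$, and the
multiplier elements have length $2^{1-n}$. Thus $\varrho\simeq n$.

\begin{proposition}\label{prop:sharp}
Let $\nu>0$, let $\xx^T\Pmat_\Amat\xx\simeq d(v,v)$ on $X_h$, and let $\Pmat_\Bmat$ be any symmetric
positive definite matrix. Then $\kappa(\widetilde\Cmat)\gtrsim\nu+\varrho$ for the example with one
subdomain, and
\[
  \kappa(\widetilde\Cmat)\gtrsim\frac{\varrho\,(\nu+\varrho)^2}\nu\ge4\varrho^2
\]
for the example with two subdomains. The constants do not depend on $n$, $\nu$, or $\Pmat_\Bmat$.
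\end{proposition}

\begin{proof}
As before, we may assume that $\Pmat_\Amat$ is the matrix of $d$. We have
$\norm{\widetilde\Cmat}2\ge a(v,v)/d(v,v)$ for all $v\ne0$. For an interior nodal function this quotient is $1$.
Now let $v$ be the sum of the nodal functions of $\Gamma_1$ at the nodes in $\{0\}\times(0,1)$. Then
$d(v,v)\le\nu$. The first component of $\nabla_Hv$ is nonpositive, and it equals $-2^n$ on
$(0,2^{-n})\times(\frac14,\frac34)$. The contribution of the second component to $\ahat(v,v)$ is
nonnegative. Hence
\[
  a(v,v)\ge\int_{1/4}^{3/4}\int_{1/4}^{3/4}\frac{ds\,ds'}{|s-s'|+2^{-n}}\gtrsim n .
\]
In both examples we conclude that $\norm{\widetilde\Cmat}2\gtrsim1+\varrho/\nu$.

Let $w\in V_h$ attain the maximum that defines $C_0$. Then $d(w,v)=C_0a(w,v)$ for $v\in V_h$, and
\eqref{eq:aux} with $g=0$ has the first solution component $u=C_0w$. Therefore
$\norm{\widetilde\Cmat^{-1}}2\ge C_0$ for every choice of $\Pmat_\Bmat$. It remains to show that
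$C_0\gtrsim\nu$ for one subdomain and $C_0\gtrsim\varrho(\nu+\varrho)$ for two.

\emph{One subdomain.} Let $z$ be the common endpoint of two multiplier elements on one edge, and let $z',z''$ be their
midpoints. Then $v:=2\eta_z-\eta_{z'}-\eta_{z''}$ lies in $V_h$. We have
$d_\gamma(v,v)\simeq2^{-n}$, and $a(v,v)\lesssim2^{-n}$ by Lemma~\ref{lem:synth}. So $C_0\gtrsim\nu$.

\emph{Two subdomains.} Put
\[
  v:=\sum_{j=2}^n\ \sum_{k:\ 2^{-j}k\in\{0\}\times[1/4,3/4]}\varphi_{jk}.
\]
Each summand belongs to $X_h$ and has no jumps. So $v\in V_h$, and Lemma~\ref{lem:synth} gives
$a(v,v)\lesssim\sum_{j=2}^n2^j2^{-j}\le n$. For $x_2\in[\frac14,\frac34]$ we have
$v(x)=\sum_{j=2}^n(1-2^j|x_1|)_+$. In particular, $d_\gamma(v,v)\gtrsim n^2$.
If in addition $2^{-m-1}\le x_1\le2^{-m}$ with $3\le m\le n-1$, then $v_{1,0}(x)=v(x)\ge(m-2)/2$.
The function $v_{1,0}$ belongs to $H^1(\R^2)$, so that $\ahat(v_{1,0},v_{1,0})\simeq|v_{1,0}|_{1/2}^2$ by the Fourier
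representation. It vanishes for $x_1<0$. Thus
\[
  d_0(v,v)\gtrsim\int_{\Gamma_1}\int_{\{y_1<0\}}\frac{v_{1,0}(x)^2}{|x-y|^3}\,dy\,dx
  \simeq\int_{\Gamma_1}\frac{v_{1,0}(x)^2}{x_1}\,dx\gtrsim\sum_{m=3}^{n-1}(m-2)^2\gtrsim n^3 .
\]
We obtain $C_0\gtrsim\nu n+n^2$, which finishes the proof.
\end{proof}

\subsection{Comparison with published computations}
F\"uhrer and Heuer \cite[Table~1]{FH} list condition numbers for a Z-shaped screen with one subdomain
and uniform refinement. Their values for $\hmin=2^{-3},\dots,2^{-7}$ are as follows (Case~1 is labeled 1a there).
\begin{center}
\smallskip
\begin{tabular}{|c|r|r|r|r|r|c|}
\hline
 & $2^{-3}$ & $2^{-4}$ & $2^{-5}$ & $2^{-6}$ & $2^{-7}$ & Theorem~\ref{thm:wb}\\
\hline\hline
Case 1 & 9.70 & 11.22 & 12.60 & 13.88 & 15.12 & $O(\varrho)$\\ \hline
Case 2 & 27.66 & 59.18 & 104.18 & 162.97 & 235.40 & $O(\varrho^2)$\\ \hline
Case 3 & 13.50 & 21.41 & 30.11 & 39.24 & 48.56 & $O(\varrho)$\\ \hline
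\end{tabular}
\smallskip
\end{center}
In Cases~1 and~3 the first differences level off, ending with $1.28,\,1.24$ and $9.13,\,9.32$.
In Case~2 the second differences are $13.48,\,13.79,\,13.64$. This agrees with the linear and
quadratic rates of Theorem~\ref{thm:wb}. In the four-subdomain experiment of \cite{FH}, Case~1 has smaller
condition numbers than Case~3 on all meshes tested. Our results concern asymptotic
rates and do not predict the ranking at a given mesh size.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
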